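\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[The stick-breaking error law]{A Short Proof of the Stick-Breaking Error Law for the Extrema of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo on the error of the stick-breaking approximation to the position, the supremum and the time of the supremum of a L\'evy process. We prove from scratch the stick-breaking representation on which the theorem rests. The idea is to treat the supremum as a function of an added drift. Baxter's identity for positive parts remains true for nondecreasing functions, so one telescoping sum determines the law of the suprema under all drifts jointly. The argument applies to every L\'evy process and uses no path transformation, cyclic lemma or excursion theory. We also deduce the law of the faces of the concave majorant and the geometric decay of the error in $L^p$.
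\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process and fix $T>0$. For a c\`adl\`ag path $x$, write $\ov x_t=\sup_{s\in[0,t]}x_s$ and $\tau_t(x)=\inf\{s\in[0,t]:\ov x_s=\ov x_t\}$. Many quantities in risk theory, queueing and option pricing are functions of the triplet $\chi=(X_T,\ov X_T,\tau_T(X))$, whose law is seldom explicit. Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite{GMU} approximate $\chi$ using $n+1$ increments of the process. Their main theorem~\cite[Thm~1]{GMU} identifies the law of the error, which turns out to be geometrically small in $n$.

Nearly all the difficulty of that theorem lies in a series representation of $\chi$. In~\cite{GMU} it is read off from the law of the concave majorant of $X$, found in~\cite{PUB} and later obtained by more elementary means in~\cite{GM}. This suggests a question: \emph{can the representation be proved directly, without first analysing the majorant of either $X$ or a random walk?} We show that it can. Subsection~\ref{subsec:contribution} states the theorem and explains the idea, and Subsection~\ref{subsec:literature} compares the proof with earlier ones.

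\subsection{Contribution}\label{subsec:contribution}
A \emph{stick-breaking process} $\ell=(\ell_k)_{k\in\N}$ on $[0,T]$ is defined by $L_0=T$, $\ell_k=V_kL_{k-1}$ and $L_k=L_{k-1}-\ell_k$, where $V_1,V_2,\ldots$ are independent and uniform on $(0,1)$. Since $\E L_n=T2^{-n}$, we have $L_n\downarrow0$ a.s. By a \emph{coupling} we mean a triple $(X,\ell,Y)$ on one probability space in which $Y$ has the law of $X$ and is independent of $\ell$. With $x^+=\max\{x,0\}$, put
\[
\xi_k=Y_{L_{k-1}}-Y_{L_k}\qquad\text{and}\qquad\Phi(t,x)=\big(x,\,x^+,\,t\ind{x>0}\big).
\]
The \emph{stick-breaking representation} is the identity
\begin{equation}\label{eq:chi}
\chi=\sum_{k=1}^\infty\Phi(\ell_k,\xi_k),
\end{equation}
and the \emph{stick-breaking approximation} (SBA) of~\cite{GMU} is
\begin{equation}\label{eq:SBA}
\chi_n=\sum_{k=1}^n\Phi(\ell_k,\xi_k)+\Phi(L_n,Y_{L_n}).
\end{equation}
Its errors, without and with the last summand, are
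\begin{align*}
\Delta_n&=\ov X_T-\sum_{k=1}^n\xi_k^+, & \Delta_n^\SB&=\Delta_n-Y_{L_n}^+,\\
\delta_n&=\tau_T(X)-\sum_{k=1}^n\ell_k\ind{\xi_k>0}, & \delta_n^\SB&=\delta_n-L_n\ind{Y_{L_n}>0}.
\end{align*}

\begin{thm}\label{thm:error}
Let $X$ be any L\'evy process and $T>0$.
\begin{itemize}
\item[\normalfont(a)] On an extension of the probability space there is a coupling $(X,\ell,Y)$ such that, a.s., the series in~\eqref{eq:chi} converges absolutely and~\eqref{eq:chi} holds.
\item[\normalfont(b)] For every coupling satisfying~\eqref{eq:chi} and every $n\in\N$, we have $\chi-\chi_n=(0,\Delta_n^\SB,\delta_n^\SB)$ a.s. and, conditionally on $L_n$,
\begin{equation}\label{eq:error-law}
\begin{split}
(Y_{L_n},\Delta_n,\delta_n)&\eqd\big(Y_{L_n},\ov Y_{L_n},\tau_{L_n}(Y)\big),\\
(\Delta_n^\SB,\delta_n^\SB)&\eqd\big(\ov Y_{L_n}-Y_{L_n}^+,\ \tau_{L_n}(Y)-L_n\ind{Y_{L_n}>0}\big).
\end{split}
\end{equation}
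Almost surely, $0\le\Delta_{n+1}^\SB\le\Delta_n^\SB\le\Delta_n$, $\ 0\le\delta_n\le L_n$ and $|\delta_n^\SB|\le L_n$.
\item[\normalfont(c)] If $X$ is not compound Poisson with drift, the coupling in {\normalfont(a)} can be chosen so that $((\ell_k,\xi_k))_{k\in\N}$ lists the lengths and heights of the faces of the concave majorant of $X$ on $[0,T]$ in size-biased order.
\end{itemize}
\end{thm}

The statement of~\cite[Thm~1]{GMU} is part~(b) for the coupling in part~(c). We include~(c), whose terminology is recalled in Subsection~\ref{subsec:faces}, in order to recover that particular coupling. Nothing else in this paper depends on it.

The proof studies the supremum as a function of an added drift $c$:
\begin{equation}\label{eq:H}
H_t^x(c)=\sup_{s\in[0,t]}(x_s+cs).
\end{equation}
The function $H_T^X$ contains the whole triplet. Its value at $0$ is $\ov X_T$, its left derivative at $0$ is $\tau_T(X)$, and its asymptote at $+\infty$ is $c\mapsto X_T+cT$. The same three operations, applied to
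\begin{equation}\label{eq:G}
G(c)=\sum_{k=1}^\infty(\xi_k+c\ell_k)^+,
\end{equation}
produce the series in~\eqref{eq:chi}. It is therefore enough to show that $H_T^X$ and $G$ have the same law as random functions.

For a single $c$ this is a form of Spitzer's identity, which is well known to follow from a four-term identity for positive parts of real numbers. The four-term identity fails for general vectors. Our key observation is that \emph{it holds for nondecreasing functions}, because the sets on which two such functions are positive are nested (Lemma~\ref{lem:four}). Every increment of $s\mapsto X_s+cs$ is a nondecreasing function of $c$. Hence the joint law over all drifts takes no more work than the law for one.

\subsection{Connections with existing literature}\label{subsec:literature}
Pitman and Uribe Bravo~\cite[Thm~1]{PUB} determined the law of the faces of the majorant when $X$ has atomless marginals. They derive it from the `3214' path transformation for random walks of Abramson and Pitman~\cite{AP}, by a limit in the Skorokhod space that requires fine information about the path near the vertices. They also explain how it follows from the splitting of a L\'evy process at its extremum.

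The simplest earlier proof known to us is that of Gonz\'alez C\'azares and Mijatovi\'c~\cite[Thms~1 and~11]{GM}. It already covers all L\'evy processes, so the generality of Theorem~\ref{thm:error}(a) is not new. That proof has two substantial parts: the combinatorial description of the faces for a random walk, as in~\cite{AP}, and a geometric analysis of the convergence of piecewise linear convex functions. We also pass through a random walk, but need neither part. The first is replaced by a telescoping sum (Lemma~\ref{lem:Spitzer}), which involves no faces, permutations or treatment of ties. The second is replaced by the fact that maxima over fine grids converge to the supremum. The stick is broken only once before this limit is taken, and the time of the supremum is extracted only afterwards. Thus no convergence of discrete stick-breaking processes, of slopes or of maximisers has to be established.

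Several ingredients are classical. For real-valued walks, Lemma~\ref{lem:Spitzer} is the recursive form of Spitzer's identity~\cite{Spitzer}. For real numbers, Lemma~\ref{lem:four} is Baxter's operator identity evaluated at point masses. Deriving the former from the latter is Baxter's idea~\cite{Baxter}; see also Wendel~\cite{Wendel}, Kingman~\cite{Kingman} and Rota~\cite{Rota} for this algebraic approach. Parametrising a majorant by slope goes back at least to Groeneboom~\cite{Groeneboom}. Joint suprema of ordered L\'evy processes were studied by D\k{e}bicki, Dieker and Rolski~\cite{DDR} using splitting times. In~\cite{GM} the joint law of the suprema under several drifts is a corollary of the theorem on the majorant, and we reverse that implication. The use of the transfer theorem, and the short deduction of~(b) from~(a), follow~\cite{GMU}. What appears to be new is the use of Baxter's identity on nondecreasing functions, and the resulting proof of~\eqref{eq:chi}. Unlike the path transformation in~\cite{PUB}, our method gives no information on the excursions of $X$ below its majorant, which play no role in~\cite[Thm~1]{GMU}.

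\subsection{Organisation}
Section~\ref{sec:Lp} states the geometric decay of the error. All proofs are in Section~\ref{sec:proofs}. Parts~(a) and~(b) of Theorem~\ref{thm:error} are proved in Subsections~\ref{subsec:Spitzer}--\ref{subsec:error}, part~(c) in Subsection~\ref{subsec:faces}, and the result of Section~\ref{sec:Lp} in Subsection~\ref{subsec:proof-Lp}.

\section{The error of the SBA: geometric decay in \texorpdfstring{$L^p$}{Lp}}\label{sec:Lp}

For completeness, we also derive the principal application of Theorem~\ref{thm:error}. Let $(\sigma^2,\nu,\gamma)$ be the generating triplet of $X$ for the cutoff $\ind{|x|<1}$, and set
\[
I_+^p=\int_{[1,\infty)}x^p\,\nu(dx),\qquad
I_-^p=\int_{(-\infty,-1]}|x|^p\,\nu(dx),\qquad
I_0^p=\int_{(-1,1)}|x|^p\,\nu(dx).
\]
Call $r\in[1,2]$ \emph{admissible} if either $r=2$, or $\sigma=0$ and $I_0^r<\infty$.

\begin{thm}\label{thm:Lp}
Take a coupling satisfying~\eqref{eq:chi}, a number $p\ge1$ and an admissible $r$. Put $\eta=1+\min\{1,p/r\}\in[3/2,2]$. The following hold for all $n\in\N$.
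\begin{itemize}
\item[\normalfont(a)] Both $\E[\delta_n^p]$ and $\E[|\delta_n^\SB|^p]$ are at most $T^p(1+p)^{-n}$.
\item[\normalfont(b)] With the explicit constant $A(X)$ in~\eqref{eq:A},
\[
\E[\Delta_n^p]\le\bigg(\frac{A(X)}{\eta^{1/p}-1}\bigg)^p\eta^{-n},\qquad
\E\big[(\Delta_n^\SB)^p\big]\le\bigg(\frac{\min\{A(X),A(-X)\}}{\eta^{1/p}-1}\bigg)^p\eta^{-n}.
\]
Here $A(X)<\infty$ if $I_+^p<\infty$, and $A(-X)<\infty$ if $I_-^p<\infty$.
\end{itemize}
\end{thm}

\subsection{Comparison}
The rates in~\cite[Thm~2]{GMU} involve an index $\alpha$. It equals $2$ if $\sigma\ne0$, equals $1$ if $X$ has finite variation and nonzero drift, and equals $\inf\{p>0:I_0^p<\infty\}$ otherwise. A second index $\alpha_+\le2$ equals $\alpha$ if $I_0^\alpha<\infty$ and is slightly larger if not. The bound there is of order $2^{-n}$ for $p>\alpha$ and $(1+p/\alpha_+)^{-n}$ for $1\le p\le\alpha$. Theorem~\ref{thm:Lp} gives the same rates, with the admissible choices $r=\min\{p,2\}$ and $r=\alpha_+$, respectively. Its proof needs moments of $X_t^+$ only, and no maximal inequality.

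\section{Proofs and technical results}\label{sec:proofs}

Let $\K$ be the set of nondecreasing functions $\Q\to\R$, a closed subset of the Polish space $\R^\Q$. Sums, maxima, positive parts and limits are taken pointwise, and they preserve $\K$. From now on the drift $c$ in~\eqref{eq:H} and~\eqref{eq:G} is rational.

\subsection{Spitzer's identity for nondecreasing functions}\label{subsec:Spitzer}

\begin{lem}\label{lem:four}
For all $a,b\in\K$ and every $f:\K\to\R$,
\begin{equation}\label{eq:four}
f(a^++b^+)+f\big((a+b)^+\big)=f\big((a^++b)^+\big)+f\big((a+b^+)^+\big).
\end{equation}
\end{lem}

\begin{proof}
Since $a$ and $b$ are nondecreasing, one of the sets $\{a>0\}$ and $\{b>0\}$ contains the other. By symmetry, assume $\{b>0\}\subset\{a>0\}$. Then
\[
a^++b^+=(a+b^+)^+\qquad\text{and}\qquad(a+b)^+=(a^++b)^+.
\]
Indeed, both equalities are clear at points where $a>0$. At all other points $a\le0$ and $b\le0$, so the four functions vanish.
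\end{proof}

\begin{rem}
Monotonicity cannot be dropped. For the vectors $a=(1,-1)$ and $b=(-1,1)$, the four arguments of $f$ in~\eqref{eq:four} are the four corners of the unit square.
\end{rem}

\begin{lem}\label{lem:Spitzer}
Let $S$ be a random walk with $S_0=0$ and iid steps in $\K$, let $S'$ be an independent copy of $S$, and put $M_n=\max\{S_0,\ldots,S_n\}$. For all $n\in\N$ and bounded measurable $f:\K\to\R$,
\begin{equation}\label{eq:Spitzer}
\sum_{k=1}^n\E f\big((S_k')^++M_{n-k}\big)=n\,\E f(M_n).
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\eqd S_1$ be independent of $(S,S')$. Splitting off the first step of the walk gives
\begin{equation}\label{eq:Lindley}
M_{j+1}\eqd(\zeta+M_j)^+,\qquad j\ge0.
\end{equation}
The case $n=1$ holds because $M_1=S_1^+$. Assume~\eqref{eq:Spitzer} for some $n$ and all $f$. Given $f$, put
\[
g(x)=\E f\big((\zeta+x)^+\big),\quad x\in\K,\qquad
u_k=\E f\big((S_k'+M_{n+1-k})^+\big),\quad1\le k\le n+1.
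\]
For $1\le k\le n$, apply~\eqref{eq:four} to the independent pair $a=S_k'$ and $b=\zeta+M_{n-k}$. Here $b^+\eqd M_{n+1-k}$ and $a+b\eqd S_{k+1}'+M_{n-k}$. Taking expectations term by term, we get
\[
\E f\big((S_k')^++M_{n+1-k}\big)+u_{k+1}=\E g\big((S_k')^++M_{n-k}\big)+u_k.
\]
Sum over $k=1,\ldots,n$ and use the induction hypothesis for $g$:
\[
\sum_{k=1}^n\E f\big((S_k')^++M_{n+1-k}\big)+u_{n+1}=n\,\E g(M_n)+u_1.
\]
On the left, $u_{n+1}=\E f((S_{n+1}')^+)$ is the summand with $k=n+1$. On the right, $\E g(M_n)$ and $u_1$ both equal $\E f(M_{n+1})$ by~\eqref{eq:Lindley}. This is~\eqref{eq:Spitzer} for $n+1$.
\end{proof}

\subsection{The suprema under all drifts and their coupling with \texorpdfstring{$(\ell,Y)$}{(l,Y)}}\label{subsec:coupling}
Let $Y\eqd X$ be independent of $\ell$, and put $\F_n=\sigma(\ell_k,\xi_k:k\le n)$ for $n\ge0$. The variables $\xi_1,\ldots,\xi_n$ are increments of $Y$ after time $L_n$, and $V_{n+1},V_{n+2},\ldots$ are independent of $(Y,V_1,\ldots,V_n)$. This gives the following restart property.
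\begin{itemize}
\item[(R)] Given $\F_n$, and writing $t=L_n$, the path $(Y_s)_{s\in[0,t]}$ has the law of $(X_s)_{s\in[0,t]}$, and $(\ell_{n+k})_{k\in\N}$ is a stick-breaking process on $[0,t]$ independent of this path.
\end{itemize}

\begin{prop}\label{prop:HG}
The random functions $H_T^X$ and $G$ have the same law.
\end{prop}

\begin{proof}
We first break the stick once. Fix $t>0$ and let $U$ be uniform on $(0,1)$ and independent of $Y$. For $m\in\N$, the functions $S_k(c)=Y_{kt/m}+ckt/m$ form a random walk with steps in $\K$, and $J=\lfloor mU\rfloor$ is uniform on $\{0,\ldots,m-1\}$. For each $j<m$, the increment $S_m-S_j$ is independent of $M_j$ and has the law of $S_{m-j}$. Hence Lemma~\ref{lem:Spitzer} says that
\[
M_m\eqd M_J+(S_m-S_J)^+.
\]
Let $m\to\infty$. The grid contains $t$ and $Y$ is right-continuous, so $M_m\to H_t^Y$. A path has countably many jumps, so $Y$ is a.s. continuous at $tU$. Since $Jt/m\to tU$ from below, we also have $M_J\to H_{tU}^Y$ and $S_J(c)\to Y_{tU}+ctU$ for all $c$, a.s. Therefore
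\begin{equation}\label{eq:one-break}
H_t^Y\eqd\Big(H_{tU}^Y(c)+\big(Y_t-Y_{tU}+c(t-tU)\big)^+\Big)_{c\in\Q}.
\end{equation}

Now iterate. For $n\ge0$ put
\[
W_n(c)=H_{L_n}^Y(c)+\sum_{k=1}^n(\xi_k+c\ell_k)^+.
\]
By (R), we may apply~\eqref{eq:one-break} conditionally on $\F_n$, with $t=L_n$ and $U=L_{n+1}/L_n$. This gives $W_n\eqd W_{n+1}$, so every $W_n$ has the law of $W_0=H_T^Y$. Since $L_n\to0$ and $Y$ is right-continuous with $Y_0=0$, we have $H_{L_n}^Y\to0$ a.s. Thus $W_n\to G$ a.s. in $[0,\infty]^\Q$, and $G\eqd H_T^Y\eqd H_T^X$.
\end{proof}

\begin{lem}\label{lem:read}
Let $x:[0,T]\to\R$ be c\`adl\`ag and continuous at $T$. As $m\to\infty$,
\[
H_T^x(m)-mT\to x_T\qquad\text{and}\qquad m\big(H_T^x(0)-H_T^x(-1/m)\big)\to\tau_T(x).
\]
\end{lem}

\begin{proof}
The first expression is $\sup_s(x_s-m(T-s))$. It tends to $x_T$ because $x$ is bounded and continuous at $T$. For the second, note that $H_T^x(0)=\ov x_T$ and, for every $s\in[0,T]$,
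\[
\ov x_s-s/m\le H_T^x(-1/m)\le\max\{\ov x_s,\ \ov x_T-s/m\}.
\]
By the lower bound, the second expression is at most $s$ whenever $\ov x_s=\ov x_T$, so it lies in $[0,\tau_T(x)]$. If $s<\tau_T(x)$, then $\ov x_s<\ov x_T$, and the upper bound shows that the expression is at least $s$ for all large $m$.
\end{proof}

We use the transfer theorem in the following form~\cite[Thm~6.10 and Cor.~6.11]{Kallenberg}. If $\varphi$ is a measurable map between Polish spaces and the random elements $Z,Z'$ satisfy $Z\eqd\varphi(Z')$, then an extension of the probability space of $Z$ carries a copy $Z''$ of $Z'$ with $Z=\varphi(Z'')$ a.s.

\begin{proof}[Proof of Theorem~\ref{thm:error}(a)]
By Proposition~\ref{prop:HG} and the transfer theorem, there is a coupling with $H_T^X=G$ a.s. Evaluating at $c=0$ gives $\ov X_T=\sum_k\xi_k^+$. This sum is therefore finite, and $\sum_{k\le n}\xi_k=Y_T-Y_{L_n}$ converges, so $\sum_k|\xi_k|<\infty$. Since $\sum_k\ell_k=T$, dominated convergence gives, as $m\to\infty$,
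\begin{align}
G(m)-mT&=\sum_{k=1}^\infty\max\{\xi_k,-m\ell_k\}\to\sum_{k=1}^\infty\xi_k,\notag\\
m\big(G(0)-G(-1/m)\big)&=\sum_{k=1}^\infty\min\{m\xi_k^+,\ell_k\}\to\sum_{k=1}^\infty\ell_k\ind{\xi_k>0}.\label{eq:derivative}
\end{align}
The process $X$ is a.s. continuous at the fixed time $T$. By Lemma~\ref{lem:read}, these two limits equal $X_T$ and $\tau_T(X)$, which proves~\eqref{eq:chi}.
\end{proof}

\subsection{The law of the error and the proof of Theorem~\ref{thm:error}(b)}\label{subsec:error}

\begin{proof}[Proof of Theorem~\ref{thm:error}(b)]
By telescoping, $\sum_{k>n}\xi_k=Y_{L_n}$. Subtracting the first $n$ terms from~\eqref{eq:chi} therefore gives
\begin{equation}\label{eq:tail}
(Y_{L_n},\Delta_n,\delta_n)=\sum_{k>n}\Phi(\ell_k,\xi_k),
\end{equation}
and then $\chi-\chi_n=(0,\Delta_n^\SB,\delta_n^\SB)$ by~\eqref{eq:SBA}. Condition on $\F_n$ and write $t=L_n$. By (R), the right side of~\eqref{eq:tail} is the series in~\eqref{eq:chi} for the horizon $t$. By part~(a), it has the law of $(X_t,\ov X_t,\tau_t(X))$. By (R) again, so does $(Y_{L_n},\ov Y_{L_n},\tau_{L_n}(Y))$. As $L_n$ is $\F_n$-measurable, the first line of~\eqref{eq:error-law} follows. The second line is its image under $(x,y,s)\mapsto(y-x^+,s-L_n\ind{x>0})$.

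By~\eqref{eq:tail}, $0\le\delta_n\le\sum_{k>n}\ell_k=L_n$, and hence $|\delta_n^\SB|\le L_n$. Subadditivity of $x\mapsto x^+$ gives
\[
0\le Y_{L_n}^+\le\sum_{k>n}\xi_k^+=\Delta_n\qquad\text{and}\qquad
\Delta_n^\SB-\Delta_{n+1}^\SB=\xi_{n+1}^++Y_{L_{n+1}}^+-Y_{L_n}^+\ge0
\]
for every $n$, which yields the remaining inequalities.
\end{proof}

\subsection{The concave majorant and the proof of Theorem~\ref{thm:error}(c)}\label{subsec:faces}
The concave majorant $C$ is the least concave function above $X$ on $[0,T]$. It is a.s. continuous, since $X$ is bounded on $[0,T]$ and continuous at both endpoints. A \emph{face} is a maximal nondegenerate interval on which $C$ is affine, and its \emph{height} is the increment of $C$ over it. A \emph{size-biased order} is obtained by sampling without replacement, with probabilities proportional to length.

We use two classical facts. First, if $X$ is not compound Poisson with drift, meaning that $\sigma\ne0$ or $\nu(\R)=\infty$, then the law of $X_t$ has no atoms for any $t>0$~\cite[Thm~27.4]{Sato}. Second, rearranging the stick-breaking process $\ell$ in size-biased order does not change its law (McCloskey's theorem, see~\cite{Pitman}).

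\begin{proof}[Proof of Theorem~\ref{thm:error}(c)]
Start from the coupling with $H_T^X=G$. The same affine functions dominate $X$ and $C$, so $H_T^C=H_T^X=G$. Let $C'$ be the right derivative of $C$ on $(0,T)$. For $c\in\Q$, the concave path $s\mapsto C_s+cs$ first attains its maximum at time $\mathrm{Leb}\{s:C_s'>-c\}$. Apply Lemma~\ref{lem:read} to this path, and~\eqref{eq:derivative} with $\xi_k+c\ell_k$ in place of $\xi_k$, to get
\[
\mathrm{Leb}\{s\in(0,T):C_s'>-c\}=\sum_{k=1}^\infty\ell_k\ind{\xi_k/\ell_k>-c},\qquad c\in\Q.
\]
Thus the image of Lebesgue measure under the monotone function $C'$ consists of masses $\ell_k$ at the points $\xi_k/\ell_k$. Given $\ell$, these points are independent with atomless laws, so they are a.s. distinct. Hence the pairs $(\ell_k,\xi_k)$ are exactly the lengths and heights of the faces of $C$.

Using independent randomness, let $\pi$ be a permutation of $\N$ that puts $\ell$ in size-biased order. Then $(\ell_{\pi(k)})_k\eqd\ell$. Given $(\ell,\pi)$, the variables $\xi_{\pi(k)}$ are independent and distributed as increments of $X$ over intervals of lengths $\ell_{\pi(k)}$. So the size-biased list of faces $((\ell_{\pi(k)},\xi_{\pi(k)}))_k$ has the law of $((\ell_k,\xi_k))_k$. The transfer theorem provides a new coupling whose sticks and increments are this list. It satisfies~\eqref{eq:chi}, because an absolutely convergent series may be rearranged.
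\end{proof}

\subsection{Moment bounds and the proof of Theorem~\ref{thm:Lp}}\label{subsec:proof-Lp}
Fix $p$ and $r$ as in Theorem~\ref{thm:Lp}, and put $q=\min\{1,p/r\}$ and $\lambda=\nu([1,\infty))$. Let $B$ be a standard Brownian motion, write $\|\cdot\|_p$ for the $L^p$ norm, and define
\begin{equation}\label{eq:A}
A(X)=|\gamma|T+|\sigma|\sqrt T\,\|B_1\|_p+D^{1/p}+\big(TI_+^pe^{2^{p-1}\lambda T}\big)^{1/p},
\end{equation}
where $D=(2TI_0^r)^q$ if $p\le2$ and $D=(2\lceil p/2\rceil)!\,TI_0^2e^{TI_0^2}$ if $p>2$. Estimates of the following kind are well known, see e.g.~\cite{LP}. The symmetrisation in the proof is the method of von Bahr and Esseen~\cite{vBE}.

\begin{lem}\label{lem:moments}
For all $t\in(0,T]$ we have $\|X_t^+\|_p\le A(X)(t/T)^{q/p}$.
\end{lem}

\begin{proof}
By the L\'evy--It\^o decomposition, $X_t^+\le|\gamma|t+|\sigma B_t|+|Z_t|+P_t$. Here $Z_t$ is the compensated sum of the jumps in $(-1,1)$ and $P_t$ is the sum of the jumps in $[1,\infty)$, both up to time $t$. We bound the norm of each summand by $(t/T)^{q/p}$ times the corresponding term of~\eqref{eq:A}. For the first two this is immediate, since $q/p\le1/r\le1$, and $r=2$ if $\sigma\ne0$.

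For $Z_t$, suppose first that $p\le2$ and put $\rho=\max\{p,r\}$, so that $p/\rho=q$. We claim that $\E|Z_t|^\rho\le2tI_0^\rho$. If $\rho=2$, this follows from $\E Z_t^2=tI_0^2$. If $\rho<2$, let $Z'$ be an independent copy of $Z$. For $u>0$,
\[
1-\E\cos\big(u(Z_t-Z_t')\big)=1-e^{-2t\int_{(-1,1)}(1-\cos ux)\,\nu(dx)}\le2t\int_{(-1,1)}(1-\cos ux)\,\nu(dx).
\]
Integration against $u^{-1-\rho}du$ over $(0,\infty)$ turns $1-\cos ux$ into a fixed positive multiple of $|x|^\rho$. Hence $\E|Z_t-Z_t'|^\rho\le2tI_0^\rho$, and the claim follows from Jensen's inequality, as $\E Z_t'=0$. Consequently $\E|Z_t|^p\le(2tI_0^\rho)^q\le D(t/T)^q$.

If $p>2$, then $q=1$. With $m=\lceil p/2\rceil$ we have $|x|^p\le x^2+x^{2m}\le(2m)!(\cosh x-1)$. Since $e^x-1-x\le x^2$ on $[-1,1]$, we also have $\E e^{\pm Z_t}\le e^{tI_0^2}$. Thus $\E|Z_t|^p\le(2m)!(e^{tI_0^2}-1)\le Dt/T$.

Finally, $P_t=0$ if $\lambda=0$. Otherwise $P_t$ is a sum of $N$ iid terms with $p$-th moment $I_+^p/\lambda$, where $N$ is an independent Poisson variable of mean $\lambda t$. Therefore
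\[
\E P_t^p\le\frac{I_+^p}{\lambda}\,\E N^p=tI_+^p\,\E(N+1)^{p-1}\le tI_+^p\,\E2^{(p-1)N}\le TI_+^pe^{2^{p-1}\lambda T}(t/T)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Each of $L_k/T$ and $\ell_k/T$ is a product of $k$ independent uniform variables, so its moment of order $s>0$ is $(1+s)^{-k}$. Part~(a) now follows from $\max\{\delta_n,|\delta_n^\SB|\}\le L_n$.

Conditioning on $\ell$ and using Lemma~\ref{lem:moments} gives $\|\xi_k^+\|_p\le A(X)\eta^{-k/p}$, as $\eta=1+q$. By~\eqref{eq:tail} and Minkowski's inequality,
\[
\|\Delta_n\|_p\le\sum_{k>n}\|\xi_k^+\|_p\le\frac{A(X)}{\eta^{1/p}-1}\,\eta^{-n/p}.
\]
The same argument for $-X$ bounds $\Delta_n-Y_{L_n}=\sum_{k>n}(-\xi_k)^+$, with $A(-X)$ in place of $A(X)$. Since $\Delta_n^\SB=\min\{\Delta_n,\Delta_n-Y_{L_n}\}$, part~(b) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~Abramson and J.~Pitman, \emph{Concave majorants of random walks and related Poisson processes}, Combin. Probab. Comput. \textbf{20} (2011), 651--682. arXiv:1011.3262.

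\bibitem{vBE} B.~von Bahr and C.-G.~Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. \textbf{36} (1965), 299--303.

\bibitem{Baxter} G.~Baxter, \emph{An analytic problem whose solution follows from a simple algebraic identity}, Pacific J. Math. \textbf{10} (1960), 731--742.

\bibitem{DDR} K.~D\k{e}bicki, A.~B.~Dieker and T.~Rolski, \emph{Quasi-product forms for L\'evy-driven fluid networks}, Math. Oper. Res. \textbf{32} (2007), 629--647. arXiv:math/0512119.

\bibitem{GM} J.~I.~Gonz\'alez C\'azares and A.~Mijatovi\'c, \emph{Convex minorants and the fluctuation theory of L\'evy processes}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{19} (2022), 983--999. arXiv:2105.15060.

\bibitem{GMU} J.~I.~Gonz\'alez C\'azares, A.~Mijatovi\'c and G.~Uribe Bravo, \emph{Geometrically convergent simulation of the extrema of L\'evy processes}, Math. Oper. Res. \textbf{47} (2022), 1141--1168. arXiv:1810.11039.

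\bibitem{Groeneboom} P.~Groeneboom, \emph{The concave majorant of Brownian motion}, Ann. Probab. \textbf{11} (1983), 1016--1027.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, New York, 2002.

\bibitem{Kingman} J.~F.~C.~Kingman, \emph{On the algebra of queues}, J. Appl. Probab. \textbf{3} (1966), 285--326.

\bibitem{LP} H.~Luschgy and G.~Pag\`es, \emph{Moment estimates for L\'evy processes}, Electron. Commun. Probab. \textbf{13} (2008), 422--434.

\bibitem{Pitman} J.~Pitman, \emph{Random discrete distributions invariant under size-biased permutation}, Adv. in Appl. Probab. \textbf{28} (1996), 525--539.

\bibitem{PUB} J.~Pitman and G.~Uribe Bravo, \emph{The convex minorant of a L\'evy process}, Ann. Probab. \textbf{40} (2012), 1636--1674. arXiv:1011.3069.

\bibitem{Rota} G.-C.~Rota, \emph{Baxter algebras and combinatorial identities. I}, Bull. Amer. Math. Soc. \textbf{75} (1969), 325--329.

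\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, Cambridge, 1999.

\bibitem{Spitzer} F.~Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{Wendel} J.~G.~Wendel, \emph{Spitzer's formula: a short proof}, Proc. Amer. Math. Soc. \textbf{9} (1958), 905--908.

\end{thebibliography}

\end{document}
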